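\documentclass{article}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\Ker}{Ker}
\newcommand{\C}{\ensuremath{\mathcal{C}}}
\newcommand{\Pt}{\ensuremath{\mathsf{Pt}_B(\C)}}
\newcommand{\RG}{\ensuremath{\mathsf{RG}_B(\C)}}
\newcommand{\PXMod}{\ensuremath{\mathsf{PXMod}_B(\C)}}
\newcommand{\XMod}{\ensuremath{\mathsf{XMod}_B(\C)}}
\newcommand{\plus}{+_{\mathsf{PX}}}

\begin{document}

\title{Peiffer product and composition of reflexive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cigoli, Mantovani and Metere that the Peiffer product of two internal crossed modules over $B$ is their coproduct. We read a semidirect product as a composite of reflexive graphs, and then apply one elementary factorization lemma three times. Neither algebraic coherence nor the condition (UA) is used, so the theorem holds in every semi-abelian category. The same lemma shows, without the ``Smith is Huq'' condition, that dividing a pre-crossed module $X$ by its Peiffer commutator $\langle X,X\rangle$ gives its reflection onto crossed modules.
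\end{abstract}

\section{Introduction}

Let $X$ and $Y$ be crossed modules over a group $B$. Each of them acts on the other through $B$, so there are two semidirect products $X\rtimes Y$ and $Y\rtimes X$. Both are quotients of the free product of $X$ and $Y$, and imposing the two sets of relations together yields the \emph{Peiffer product} $X\bowtie Y$. By the work of Brown \cite{Brown} and of Gilbert and Higgins \cite{GH}, this group is the coproduct of $X$ and $Y$ as crossed $B$-modules.

Cigoli, Mantovani and Metere \cite{CMM} carried the construction over to the internal pre-crossed modules of Janelidze \cite{Janelidze} in a semi-abelian category \C. Their Theorem 5.2 states that the Peiffer product of two crossed modules is still their coproduct, provided \C\ is algebraically coherent and satisfies a further condition (UA): an action is determined by its restrictions along any jointly strongly epimorphic pair into the acting object. Their proof verifies the Peiffer identity on $X\bowtie Y$, using (UA) in one variable and the preservation of jointly strongly epimorphic pairs by the functors $X\flat-$ in the other. It then relies on two more theorems. Algebraic coherence implies the ``Smith is Huq'' condition (SH) \cite{CGV}, and under (SH) the Peiffer identity characterizes crossed modules \cite{MFVdL}.

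Later, di Micco and Van der Linden \cite{dMV} defined a Peiffer product for pairs of mutual actions; for its coproduct property they appeal to \cite{CMM}, under the same hypotheses. In \cite{CDGM}, condition (UA) serves to compare Peiffer commutators with commutators in reflexive graphs. This condition has recently been examined by Duvieusart \cite{Duv} in his study of actions by semidirect products.

Our purpose is to prove the coproduct theorem with none of these tools. Let $G$ and $H$ be the reflexive graphs corresponding to $X$ and $Y$. The two semidirect products correspond to the two graphs of composable pairs $G\circ H$ and $H\circ G$, and the graph $P$ of the Peiffer product is a quotient of both. Being a quotient of $G\circ H$, it can be multiplied on the right by $H$. Being a quotient of $H\circ G$, it can be multiplied on the right by $G$. Hence it can be multiplied by $G\circ H$, and so by itself, which is to say that $X\bowtie Y$ is a crossed module. The only thing to check is that these multiplications pass to quotients, and this is Lemma \ref{lem:fact}. The argument works in any semi-abelian category, including those of loops and of non-associative rings, which are not algebraically coherent. We know of no earlier proof in this generality.

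Section \ref{sec:RG} sets up the composition of graphs and proves the lemma. In Section \ref{sec:Peiffer} we express the Peiffer product in these terms. There we also obtain the other principal result of \cite{CMM}, on the reflection onto crossed modules, without its hypothesis (SH). Section \ref{sec:coh} recovers the form in which \cite{CMM} presents the Peiffer product when \C\ is algebraically coherent. The coproduct theorem is proved in Section \ref{sec:coproduct}, which depends only on Sections \ref{sec:RG} and \ref{sec:def}.

\section{The category \RG}\label{sec:RG}

Throughout, \C\ is a semi-abelian category and $B$ is an object of \C. By a \emph{graph} we mean a reflexive graph over $B$: an object $G$ with arrows $d,c\colon G\to B$ and $e\colon B\to G$ such that $de=1=ce$. Graph morphisms are the arrows commuting with $d$, $c$ and $e$. In the resulting category \RG, pullbacks and pushouts are computed in \C, and the coproduct $G+_BH$ is the pushout of the two arrows $e$. Kernels and regular epimorphisms are always meant in \C.

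The \emph{normalization} of $G$ is the kernel $k\colon X\to G$ of $d$, with boundary $\delta_X=ck$ and with $B$ acting by conjugation through $e$. In formulas, $k\xi_X=\chi(e\flat k)$, where $\chi$ denotes the conjugation action of an object on itself.

We use three classical facts. The last two hold in any Mal'tsev category, and so in \C\ (see \cite{BB}).
\begin{itemize}
\item[(F1)] Normalization is an equivalence between \RG\ and the category \PXMod\ of pre-crossed $B$-modules, under which $G\cong X\rtimes B$. The full subcategory \XMod\ of crossed modules corresponds to the graphs underlying internal categories \cite{Janelidze}.
\item[(F2)] In a pullback of two split epimorphisms, the two induced sections of the projections are jointly strongly epimorphic \cite{Bourn96}.
\item[(F3)] A graph $G$ underlies an internal category if and only if there is an arrow $m$ from the object of composable pairs to $G$ with $m\langle 1,ed\rangle=1=m\langle ec,1\rangle$ \cite{CPP}.
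\end{itemize}

\subsection{Composition of graphs}

Given graphs $G$ and $H$, let $G\circ H$ be their composite as spans, that is, the pullback of $d\colon G\to B$ and $c\colon H\to B$. In terms of generalized elements,
$$ G\circ H=\{(x,y)\mid dx=cy\},\qquad d(x,y)=dy,\quad c(x,y)=cx,\quad e(b)=(eb,eb). $$
This operation is functorial and associative, and we write $G\circ H\circ K$ for the graph of composable triples. There are natural graph morphisms
$$ \xymatrix{G \ar[r]^-{\iota_1} & G\circ H & H \ar[l]_-{\iota_2}},\qquad \iota_1(x)=(x,edx),\quad \iota_2(y)=(ecy,y), $$
and they are jointly strongly epimorphic in \C\ by (F2). We abbreviate these pairs to $(x,e)$ and $(e,y)$, since the argument of $e$ is forced by composability.

\begin{Definition}
Let $f\colon G\to A$ and $g\colon H\to A$ be graph morphisms. We denote by $f*g\colon G\circ H\to A$ the arrow of \C, if there is one, such that
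$$ (f*g)\iota_1=f \qquad\text{and}\qquad (f*g)\iota_2=g. $$
The graph $A$ is \emph{multiplicative} if $m_A=1_A*1_A$ exists.
\end{Definition}

By (F2) the arrow $f*g$ is unique. It is a graph morphism, because compatibility with $d$ and $c$ can be tested on $\iota_1$ and $\iota_2$, and $(f*g)e=(f*g)\iota_1e=e$. When it exists, naturality of $\iota_1$ and $\iota_2$ gives
\begin{equation}\label{eq:nat}
(f*g)(u\circ v)=(fu)*(gv)
\end{equation}
for all graph morphisms $u\colon G'\to G$ and $v\colon H'\to H$. In particular, \emph{if $A$ is multiplicative, then $f*g=m_A(f\circ g)$ exists for all $f$ and $g$}. By (F1) and (F3), crossed modules correspond exactly to multiplicative graphs.

\subsection{Factorization through regular epimorphisms}

The existence of $f*g$ is an instance of Martins-Ferreira's \emph{admissibility} \cite{MF} (see also \cite{MFVdL2}), and for $B=0$ the arrow $f*g$ is the cooperator of $f$ and $g$. The next lemma transposes to graphs a familiar property of cooperators \cite[Chapter 1]{BB}, with the usual proof.

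\begin{Lemma}\label{lem:fact}
Let $f$, $g$, $u$ and $v$ be graph morphisms as above, with $u$ and $v$ regular epimorphisms. If $(fu)*(gv)$ exists, then so does $f*g$.
\end{Lemma}

\begin{proof}
Put $\varphi=(fu)*(gv)$. The arrow $u\circ v=(u\circ 1)(1\circ v)$ is a composite of pullbacks of $u$ and $v$, hence a regular epimorphism. Let $(R,r_1,r_2)$ and $(S,s_1,s_2)$ be the kernel pairs of $u$ and $v$ in \RG. As limits commute with limits, the kernel pair of $u\circ v$ is $(R\circ S,\,r_1\circ s_1,\,r_2\circ s_2)$. The arrows
$$ \varphi(r_n\circ s_n)=(fur_n)*(gvs_n),\qquad n=1,2, $$
coincide, since $ur_1=ur_2$ and $vs_1=vs_2$. So $\varphi=\psi(u\circ v)$ for some $\psi$. Then $\psi\iota_1u=fu$ and $\psi\iota_2v=gv$, and cancelling $u$ and $v$ gives $\psi=f*g$.
\end{proof}

\section{Peiffer product and Peiffer commutator via graphs}\label{sec:Peiffer}

From now on, $X$ and $Y$ are pre-crossed $B$-modules, with graphs $G$ and $H$.

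\subsection{Definitions and universal property}\label{sec:def}

The object $Y$ acts on $X$ through $\delta_Y$. The corresponding semidirect product is the pullback
$$ \xymatrix{
X\rtimes Y \ar[r]^-{\pi_Y} \ar[d]_{\pi_G} & Y \ar[d]^{\delta_Y} \\
G \ar[r]_-{d} & B
} $$
with injections $j_X=\langle k,0\rangle$ and $i_Y=\langle e\delta_Y,1\rangle$. In \cite[Proposition 3.2]{CMM} it is given the following pre-crossed module structure. The boundary restricts to $\delta_X$ and $\delta_Y$ along $j_X$ and $i_Y$, and the action $\xi$ satisfies
\begin{equation}\label{eq:action}
\pi_G\,\xi=\chi(e\flat\pi_G),\qquad \pi_Y\,\xi=\xi_Y(1\flat\pi_Y).
\end{equation}
There is at most one such structure, since the injections are jointly epimorphic and the projections jointly monomorphic. Its existence follows from the next lemma (compare the isomorphism $X\rtimes(Y\rtimes B)\cong(X\rtimes Y)\rtimes B$ in \cite[Section 2]{Duv}).

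\begin{Lemma}\label{lem:semidirect}
The normalization of $G\circ H$ is $X\rtimes Y$, and those of $\iota_1$ and $\iota_2$ are $j_X$ and $i_Y$.
\end{Lemma}

\begin{proof}
The kernel of $d\colon G\circ H\to B$ consists of the pairs $(x,y)$ with $y$ in $Y$ and $dx=\delta_Yy$. It is therefore $\langle\pi_G,k\pi_Y\rangle\colon X\rtimes Y\to G\circ H$. By their formulas, $\iota_1$ and $\iota_2$ restrict to $j_X$ and $i_Y$. Since they commute with $c$, the boundary restricts to $\delta_X$ and $\delta_Y$. Finally, the action $\xi$ is conjugation through $\langle e,e\rangle$, and the projections of $G\circ H$, like all arrows, preserve conjugation. Thus $\pi_G\xi=\chi(e\flat\pi_G)$ and $k\pi_Y\xi=\chi(e\flat(k\pi_Y))=k\xi_Y(1\flat\pi_Y)$, which gives \eqref{eq:action}.
\end{proof}

\begin{Definition}[{\cite[Definition 3.3]{CMM}}]
Let $X\plus Y$ be the coproduct in \PXMod. The \emph{Peiffer product} $X\bowtie Y$ is the pushout in \PXMod\ of
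$$ \xymatrix@C=10ex{Y\rtimes X & X\plus Y \ar[l]_-{[i_X,j_Y]} \ar[r]^-{[j_X,i_Y]} & X\rtimes Y.} $$
\end{Definition}

By (F1) and Lemma \ref{lem:semidirect}, the graph $P$ of $X\bowtie Y$ is the pushout
\begin{equation}\label{diag:P}
\begin{aligned}
\xymatrix@C=9ex{
G+_BH \ar[r]^-{[\iota_1,\iota_2]} \ar[d]_{[\iota_2,\iota_1]} & G\circ H \ar[d]^{p} \\
H\circ G \ar[r]_-{q} & P
}
\end{aligned}
\end{equation}
The two arrows leaving $G+_BH$ are regular epimorphisms by (F2), hence so are their pushouts $p$ and $q$. Writing $\Sigma=[l_G,l_H]$ for the diagonal, we have
$$ p=l_G*l_H \qquad\text{and}\qquad q=l_H*l_G. $$

\begin{Proposition}\label{prop:univ}
Let $f\colon G\to A$ and $g\colon H\to A$ be graph morphisms. There is a graph morphism $t\colon P\to A$ with $tl_G=f$ and $tl_H=g$ if and only if $f*g$ and $g*f$ both exist. In this case $t$ is unique.
\end{Proposition}

\begin{proof}
By \eqref{diag:P}, such a $t$ amounts to a pair of graph morphisms $\varphi$, $\psi$ with $\varphi[\iota_1,\iota_2]=[f,g]=\psi[\iota_2,\iota_1]$. These equations say that $\varphi=f*g$ and $\psi=g*f$.
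\end{proof}

\subsection{The reflection onto crossed modules}

A graph morphism $f\colon G\to H$ satisfies $df=d$, so its normalization is its pullback along $k\colon Y\to H$. Consequently:
\begin{itemize}
\item[(N)] A graph morphism and its normalization have the same kernel, and if the former is a regular epimorphism, so is the latter.
\end{itemize}

The \emph{Peiffer commutator} $\langle X,X\rangle$ is the image, under the codiagonal, of the kernel of $X\plus X\to X\bowtie X$ \cite[Definition 3.8]{CMM}. Take $H=G$ in \eqref{diag:P}. By (N), $\langle X,X\rangle$ is then the image of $\Ker\Sigma$ under $[1,1]\colon G+_BG\to G$.

The following result is proved under (SH) in \cite[Proposition 3.17 and Theorem 3.18]{CMM}. The reflection of graphs onto internal groupoids is itself classical \cite{Ped}.

\begin{Theorem}
In any semi-abelian category, a pre-crossed module $X$ is a crossed module if and only if $\langle X,X\rangle=0$. The quotient $X\to X/\langle X,X\rangle$ is the reflection of $X$ into \XMod.
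\end{Theorem}

\begin{proof}
Since $\Sigma$ is the cokernel of its kernel, a graph morphism $f\colon G\to A$ vanishes on $\langle X,X\rangle$ if and only if $[f,f]$ factors through $\Sigma$. By Proposition \ref{prop:univ}, this happens if and only if $f*f$ exists. Taking $f=1_G$ proves the first claim.

As the image of a kernel under a regular epimorphism, $\langle X,X\rangle$ is normal in $G$. Both $d$ and $c$ vanish on it, because $d[1,1]=d\Sigma$ and $c[1,1]=c\Sigma$. So its cokernel $\eta\colon G\to Q$ is a graph morphism, with normalization $X\to X/\langle X,X\rangle$ by (N). By the first paragraph $\eta*\eta$ exists, and so $Q$ is multiplicative by Lemma \ref{lem:fact}. If $f\colon G\to A$ has multiplicative codomain, then $f*f$ exists. Hence $f$ vanishes on $\langle X,X\rangle$ and factors uniquely through $\eta$.
\end{proof}

\begin{Remark}
Crossed modules are always meant in the sense of \cite{Janelidze}, which in the absence of (SH) is stronger than the Peiffer identity. That identity provides an arrow $X\rtimes X\to X$ of \C\ restricting to $1_X$ on both factors. The condition $\langle X,X\rangle=0$ also asks this arrow to be $B$-equivariant.
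\end{Remark}

\section{Comparison in the algebraically coherent case}\label{sec:coh}

The category \C\ is \emph{algebraically coherent} when, for every $B$, the kernel functor $\Pt\to\C$ on split epimorphisms over $B$ preserves jointly strongly epimorphic pairs \cite{CGV}. In this setting, \cite{CMM} states the coproduct theorem with $X\bowtie Y$ presented as a quotient of the coproduct $X+Y$ in \C. For completeness we check that this is the same object (cf.\ \cite[Proposition 4.3]{CMM}).

\begin{Proposition}
If \C\ is algebraically coherent, then $X\bowtie Y$ is the pushout in \C\ of the canonical arrows $X+Y\to X\rtimes Y$ and $X+Y\to Y\rtimes X$.
\end{Proposition}

\begin{proof}
In a semi-abelian category, a commutative square of regular epimorphisms is a pushout exactly when the induced arrow between the kernels of its horizontal sides is a regular epimorphism (\cite{Bourn03}; see \cite[Section 1]{dMV}). By (N), the normalization of \eqref{diag:P} is therefore a pushout in \C. The injections of $G+_BH$ are jointly strongly epimorphic in \Pt, so algebraic coherence makes $X+Y\to X\plus Y$ an epimorphism. Precomposing a span with an epimorphism does not change its pushout.
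\end{proof}

\section{The coproduct of two crossed modules}\label{sec:coproduct}

\begin{Theorem}
Let \C\ be any semi-abelian category, and let $X$ and $Y$ be internal crossed modules over $B$. Then $X\bowtie Y$ is a crossed module and, with the canonical morphisms from $X$ and $Y$, it is their coproduct in \XMod.
\end{Theorem}

\begin{proof}
The graphs $G$ and $H$ are multiplicative. We show that the graph $P$ of \eqref{diag:P} is multiplicative too. The arrow
$$ p\,(1\circ m_H)\colon (G\circ H)\circ H\to P,\qquad (x,y,y')\mapsto p(x,m_H(y,y')), $$
sends $(x,y,e)$ to $p(x,y)$ and $(e,e,y')$ to $l_H(y')$, so it is $p*l_H$. Since $p$ is a regular epimorphism, Lemma \ref{lem:fact} with $u=p$ and $v=1_H$ yields
$$ \beta=1_P*l_H\colon P\circ H\to P. $$
Exchanging $G$ and $H$, and using $q$ in place of $p$, we obtain
$$ \alpha=1_P*l_G\colon P\circ G\to P. $$
Now consider
$$ \beta\,(\alpha\circ 1)\colon P\circ(G\circ H)\to P,\qquad (z,x,y)\mapsto\beta(\alpha(z,x),y). $$
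It sends $(z,e,e)$ to $z$. It sends $(e,x,y)$ to $\beta(l_G(x),y)=p(x,y)$, because $\beta(l_G\circ 1)=l_G*l_H=p$ by \eqref{eq:nat}. So it is $1_P*p$, and Lemma \ref{lem:fact} with $u=1_P$ and $v=p$ yields $1_P*1_P$. Thus $X\bowtie Y$ is a crossed module.

Finally, let $f\colon G\to A$ and $g\colon H\to A$ be graph morphisms with $A$ multiplicative. Then $f*g$ and $g*f$ exist, and Proposition \ref{prop:univ} gives a unique $t\colon P\to A$ with $tl_G=f$ and $tl_H=g$. Hence $P$ is the coproduct of $G$ and $H$ among multiplicative graphs, and the theorem follows by normalization.
\end{proof}

\begin{Remark}
The zero object and internal actions served only to translate the statement into graphs. Lemma \ref{lem:fact}, Proposition \ref{prop:univ} and the proof above use just regularity, (F2) and (F3). So, in any regular Mal'tsev category with pushouts, diagram \eqref{diag:P} computes the coproduct in the category of internal groupoids over a fixed object of objects.
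\end{Remark}

\begin{thebibliography}{99}

\bibitem{BB} F. Borceux and D. Bourn, \emph{Mal'cev, Protomodular, Homological and Semi-Abelian Categories}, Kluwer, 2004.

\bibitem{Bourn96} D. Bourn, Mal'cev categories and fibration of pointed objects, \emph{Appl. Categ. Structures} 4 (1996), 307--327.

\bibitem{Bourn03} D. Bourn, The denormalized $3\times3$ lemma, \emph{J. Pure Appl. Algebra} 177 (2003), 113--129.

\bibitem{Brown} R. Brown, Coproducts of crossed $P$-modules: applications to second homotopy groups and to the homology of groups, \emph{Topology} 23 (1984), 337--345.

\bibitem{CPP} A. Carboni, M. C. Pedicchio and N. Pirovano, Internal graphs and internal groupoids in Mal'cev categories, \emph{CMS Conf. Proc.} 13 (1992), 97--109.

\bibitem{CDGM} A. S. Cigoli, A. Duvieusart, M. Gran and S. Mantovani, Galois theory and the categorical Peiffer commutator, arXiv:1907.09216.

\bibitem{CGV} A. S. Cigoli, J. R. A. Gray and T. Van der Linden, Algebraically coherent categories, \emph{Theory Appl. Categ.} 30 (2015), 1864--1905.

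\bibitem{CMM} A. S. Cigoli, S. Mantovani and G. Metere, Peiffer product and Peiffer commutator for internal pre-crossed modules, arXiv:1503.05008.

\bibitem{dMV} D. di Micco and T. Van der Linden, Compatible actions in semi-abelian categories, arXiv:1908.04184.

\bibitem{Duv} A. Duvieusart, Ternary semi-direct products in semi-abelian categories, arXiv:2610.01671.

\bibitem{GH} N. D. Gilbert and P. J. Higgins, The non-abelian tensor product of groups and related constructions, \emph{Glasgow Math. J.} 31 (1989), 17--29.

\bibitem{Janelidze} G. Janelidze, Internal crossed modules, \emph{Georgian Math. J.} 10 (2003), 99--114.

\bibitem{MF} N. Martins-Ferreira, Weakly Mal'cev categories, \emph{Theory Appl. Categ.} 21 (2008), 91--117.

\bibitem{MFVdL} N. Martins-Ferreira and T. Van der Linden, A note on the ``Smith is Huq'' condition, \emph{Appl. Categ. Structures} 20 (2012), 175--187.

\bibitem{MFVdL2} N. Martins-Ferreira and T. Van der Linden, A decomposition formula for the weighted commutator, arXiv:1304.1331.

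\bibitem{Ped} M. C. Pedicchio, A categorical approach to commutator theory, \emph{J. Algebra} 177 (1995), 647--657.

\end{thebibliography}

\end{document}
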